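\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\leK}{\leq_{\K}}
\newcommand{\ltK}{<_{\K}}
\newcommand{\eqK}{\equiv_{\K}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\BH}{\vartheta(\varepsilon_{\Omega+1})}
\newcommand{\cube}[1]{[#1]^\om}

\newlist{Cases}{enumerate}{1}
\setlist[Cases,1]{label={\sc Case {\rm \arabic*}},wide,labelwidth=!,labelindent=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Martin's conjecture and the Hardy hierarchy for degrees of growth}
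\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martin's conjecture predicts that the only definable invariant operations on the Turing degrees are the constants and the iterates of the jump.
The corresponding question for rates of growth is whether every definable operation on functions which respects growth, measured up to some fixed class of operations, is a level of the Hardy hierarchy.

In this article we determine exactly when this is so, assuming neither uniformity nor preservation of order.
If growth is measured up to the operations that are provably total in a theory containing $\Sigma^0_2$ induction, then every invariant Borel operator is, on a cone, either constant or a Hardy operator.
Under determinacy, the same holds for all maps on the degrees.
The statement fails for growth up to elementary or primitive recursive operations, although increasing operators remain within one jump of the hierarchy.
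For theories of Bachmann-Howard strength, the degrees on a cone are described by the Hardy functions based on Buchholz's fundamental sequences.
\end{abstract}

\section{Introduction}

The fast-growing functions that occur in mathematical practice seem to lie on a single well-ordered scale.
Witness functions for combinatorial principles, bounds on termination, and bounds on the provably total functions of theories have quite different origins, and yet they regularly turn out to match some level $H_\al$ of the Hardy hierarchy.
Arbitrary rates of growth, on the other hand, are neither linearly ordered nor well-founded.
This contrast is the $\Pi^0_2$ side of the problem of explaining why natural theories are well-ordered by strength~\cite{WalshSurvey}.

The usual way to work with the scale is to fix a good notation system.
Buchholz, Cichon and Weiermann~\cite{BCW} isolated conditions on fundamental sequences under which the Hardy functions behave well, and Fern\'andez-Duque and Weiermann~\cite{FDW} verified them for Buchholz's system for the Bachmann-Howard ordinal $\BH$.
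Pakhomov~\cite{Pakhomov} showed that below $\om^\om$ all notation systems from the Caucal hierarchy yield the standard fast-growing hierarchy (see also~\cite{BP}).
These results tell us that certain hierarchies are well-behaved or agree with each other.
They do not explain why nothing natural is found between their levels.

In computability theory, such an explanation is proposed by {\em Martin's conjecture.}
A natural construction should relativize, and its outcome should depend only on the degree of the oracle.
Part~I of the conjecture says that a definable invariant operator on the Turing degrees is either constant or above the identity on a cone.
Part~II says that the operators above the identity are prewellordered, with the jump as successor.
The classical positive results all carry an additional hypothesis, such as uniform invariance~\cite{Steel,SlamanSteel} or preservation of order~\cite{SlamanSteel,LutzSiskind}.
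The uniform version has been studied for the many-one degrees~\cite{KM}, while the conjecture fails for the arithmetic degrees~\cite{MSS} and the enumeration degrees~\cite{Nakid}.
Montalb\'an and Walsh~\cite{MW} brought this point of view to proof theory and obtained canonicity results for recursive monotone operators on sentences.
In their setting invariance alone is not enough~\cite{SV}, and even monotone operators escape a full classification~\cite{WalshEvitable}.

In this paper we settle the conjecture for rates of growth, with no hypothesis on the operator other than invariance and definability.
Given a countable class $\K$ of operators, which we call a {\em base,} we write $h\leK f$ if $h$ is dominated by $K(f)$ for some $K\in\K$.
This is the comparison that underlies the honest subrecursive degrees~\cite{KSW} and the closely related degrees of relative provability~\cite{Cai,Shafer}, except that we do not require functions to be computable.
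Each base has a countable ordinal $\ga$, and the Hardy operator $H_\ga$ plays the role of the jump.
Our main result, Theorem~\ref{theoMain}, states that the following are equivalent: the iterates of each member of $\K$ are eventually dominated by another member; Part~I holds; and every invariant Borel operator $\Phi$ is either constant on a cone or satisfies
\[\Phi(f)\eqK H_{\ga^\xi}[f]\quad\text{on a cone}\]
for a unique $\xi<\om_1$.
Theorem~\ref{theoPartTwo} adds that Part~II holds exactly when $\de^\om<\ga$ for all $\de<\ga$, and that for every base the increasing invariant operators lie within one jump of the hierarchy.

In particular, both parts fail for growth up to elementary or primitive recursive operations.
Both parts hold for growth up to the provably total operations of any theory containing $\Sigma^0_2$ induction, and so at the strength of Peano arithmetic and at that of the Bachmann-Howard ordinal.
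We are not aware of an earlier degree structure with a non-trivial jump in which the conjecture has been verified for all invariant operators.

The idea of the proof is to represent rates of growth by sparse sets of numbers.
A Baire category argument shows that deleting the first point of the set changes the value of an invariant operator by at most one application of a fixed $K\in\K$.
If $\K$ can absorb the iterates of $K$, then the value at $x$ is essentially independent of the points below $x$, and operators of this kind can be classified by Ramsey theory.
If it cannot, then counting the points below $x$ yields counterexamples, which are modelled on the slow consistency of Friedman, Rathjen and Weiermann~\cite{FRW}.

The paper is organized as follows.
Section~\ref{secHardy} presents the Hardy hierarchy as a hierarchy of operators, and Section~\ref{secDegrees} defines degrees of growth.
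Section~\ref{secSets} develops the Ramsey theory we need, which Section~\ref{secOrdinal} uses to assign an ordinal to each base.
Section~\ref{secInvariant} contains the analysis of invariant operators and Section~\ref{secSlow} the counterexamples.
These are combined in Section~\ref{secMartin} to prove the main theorems.
Section~\ref{secTheories} applies them to formal theories and to the notation systems of~\cite{FDW}.

Up to Section~\ref{secMartin}, the only substantial results we use without proof are Borel determinacy~\cite{Martin} and the partition theorem of Nash-Williams~\cite{NW}.
Statements about theories use standard facts from~\cite{Simpson}.

\section{Hardy operators}\label{secHardy}

In this section we fix our notation and review the Hardy hierarchy.
Let $\G$ be the set of non-decreasing functions $f\colon\N\to\N$ such that $f(x)>x$ for all $x$.
It is a closed subset of Baire space.
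We write $f^n$ for the $n$th iterate of $f$ and $f\leq h$ for pointwise domination.
We write $f\leq^*h$ if $f(x)\leq h(x)$ for all large $x$, and $f<^*h$ if $f(x)<h(x)$ for all large $x$.
An {\em order function} is a non-decreasing, unbounded $u\colon \N\to\N$.

A {\em cone} is a set of the form $\{f\in\G: g\leq^*f\}$ with $g\in\G$.
Every countable subset of $\G$ has an upper bound under $\leq^*$, so countably many statements that each hold on a cone hold simultaneously on a cone.
We will use this without comment.

An {\em operator} is a map $\G\to\G$.
The {\em substitution} $KL$ of two operators is $f\mapsto K(L(f))$, and $K^{(n)}$ is the $n$-fold substitution of $K$, with $K^{(0)}$ the identity.
If $u\colon\N\to\N$ is non-decreasing, we set
\[K^{(u)}(f)(x)=K^{(u(x))}(f)(x).\]

\begin{definition}
An operator $K$ is {\em local} if it is continuous, $f\leq K(f)$ for all $f$, and $K(f)(x)\leq K(h)(x)$ whenever $f\leq h$ on $[x,\infty)$.
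\end{definition}

Local operators are closed under substitution and preserve both $\leq$ and $\leq^*$.
Note also that $K^{(n)}(f)\leq K^{(n+1)}(f)$.

\begin{lemma}\label{lemLocal}
Let $K$ be local and $f\in \G$.
\begin{enumerate}
\item\label{itFinite} For every $x$ there is $y\geq x$ such that $K(h)(x)=K(f)(x)$ whenever $h\in\G$ agrees with $f$ on $[x,y]$.
\item\label{itShift} If $u$ is non-decreasing, then $K^{(u)}$ is local, and for all $m$,
\[K^{(u+m)}(f)\leq K^{(m)}\big(K^{(u)}(f)\big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity, $K(f)(x)$ is determined by the values of $f$ on some $[0,y]$ with $y\geq x$.
If $h$ agrees with $f$ on $[x,y]$, then the function which follows $f$ below $x$ and $h$ from $x$ on lies in $\G$.
It agrees with $f$ on $[0,y]$ and with $h$ on $[x,\infty)$, so $K$ takes the same value at $x$ on all three.

Locality of $K^{(u)}$ follows from that of each $K^{(n)}$.
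For the inequality at $x$, note that $K^{(u(x))}(f)\leq K^{(u)}(f)$ on $[x,\infty)$ and apply $K^{(m)}$.
\end{proof}

We use the definition of Hardy functions by norms from~\cite{BCW}.
Its relation to fundamental sequences is recalled in Section~\ref{secTheories}.

\begin{definition}
A {\em normed ordinal} is a countable ordinal $\al>0$ with a finite-to-one map $\|\cdot\|\colon\al\to\N$ such that $\|0\|=0$.
An {\em $(f,x)$-descent in $\al$} is a sequence $\al>\be_0>\ldots>\be_{r-1}$ such that $\|\be_i\|\leq f^i(x)$ for all $i<r$.
We define $H_\al[f](x)=f^r(x)$, where $r$ is the greatest length of such a descent.
\end{definition}

The descents form a finitely branching, well-founded tree, so $r$ exists by K\"onig's lemma and depends on finitely many values of $f$.
It follows readily that $H_\al$ is a local operator.
If we let $H_0[f](x)=x$ and give each $\be<\al$ the restricted norm, then
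\begin{equation}\label{eqRec}
H_\al[f](x)=\max\big\{H_\be[f](f(x)):\be<\al\text{ and }\|\be\|\leq x\big\}.
\end{equation}

Arithmetic on normed ordinals is defined as follows.
A numeral $n$ carries the zero norm, so that $H_n[f]=f^n$.
The norm on $\al+\be$ extends that of $\al$ by $\|\al+\eta\|=\|\eta\|$.
The norm on $\al\be$ is $\|\al\xi+\eta\|=\max\{\|\xi\|,\|\eta\|\}$, where $\xi<\be$ and $\eta<\al$.
Thus, for $\de\geq2$, the norm of an element of $\de^n$ is the largest norm of its digits in base $\de$.
The norm of an element of $\de^\om$ is the maximum of this quantity and its number of digits.

\begin{lemma}\label{lemArith}
Let $\al$, $\be$ and $\de\geq2$ be normed ordinals.
\begin{enumerate}
\item $H_{\al+\be}[f]=H_\al[f]\circ H_\be[f]$.
\item $H_{\al\be}[f]=H_\be[H_\al[f]]$; in particular, $H_{\de^n}=H_\de^{(n)}$.
\item\label{itOmega} If $n\leq x$, then $H_{\de^n}[f](x)\leq H_{\de^\om}[f](x)$.
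\end{enumerate}
\end{lemma}

\begin{proof}
An $(f,x)$-descent in $\al+\be$ consists of an $(f,x)$-descent in $\be$, say of length $r$, followed by an $(f,f^r(x))$-descent in $\al$.
This gives the first item.

For the second, let $h=H_\al[f]$.
Given an $(h,x)$-descent $(\xi_i)_{i<s}$ in $\be$, choose for each $i$ a longest $(f,h^i(x))$-descent $(\eta_{ij})_j$ in $\al$.
The ordinals $\al\xi_i+\eta_{ij}$ then form an $(f,x)$-descent in $\al\be$, whose length $r$ satisfies $f^r(x)=h^s(x)$.
Conversely, cut an $(f,x)$-descent of length $r$ in $\al\be$ into maximal blocks with the same quotient $\xi_i$, for $i<s$.
Let block $i$ begin at position $l_i$ and let $l_s=r$.
The remainders in block $i$ form an $(f,f^{l_i}(x))$-descent in $\al$, so by induction $f^{l_i}(x)\leq h^i(x)$ for all $i\leq s$.
Hence $(\xi_i)_{i<s}$ is an $(h,x)$-descent and $f^r(x)\leq h^s(x)\leq H_\be[h](x)$.

For the third, if $n\leq x$ then every $(f,x)$-descent in $\de^n$ is one in $\de^\om$.
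\end{proof}

On a cone, the choice of norms makes little difference.

\begin{lemma}\label{lemCompare}
If $\al<\be$ carry arbitrary norms, then $H_\al[f]<^*H_\be[f]$ on a cone.
\end{lemma}

\begin{proof}
Choose $g\in \G$ so that $\|\eta\|_\be\leq g(y)$ whenever $\eta<\al$ and $\|\eta\|_\al\leq y$.
Suppose that $x\geq\|\al\|_\be$ and that $g\leq f$ on $[x,\infty)$.
Then, placing $\al$ in front of an $(f,x)$-descent in $\al$ gives a longer $(f,x)$-descent in $\be$.
\end{proof}

\section{Degrees of growth}\label{secDegrees}

Two functions should count as having the same growth if each is bounded by the result of applying a routine operation to the other.
Which operations are routine depends on the context, so we treat this as a parameter.

\begin{definition}
A {\em base} is a countable set $\K$ of local operators which contains $f\mapsto f^2$ and is closed under substitution.
We write $h\leK f$ if $h\leq K(f)$ for some $K\in\K$.
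The relations $\eqK$ and $\ltK$ are defined as usual, and the classes of $\eqK$ are the {\em degrees of growth} over $\K$.
\end{definition}

Since $KL$ bounds both $K$ and $L$, the relation $\leK$ is a preorder, and the functions $h\leK f$ are closed under maxima and composition.
They are also bounded under $\leq^*$, so they do not fill a cone.
If $h\leq^*f$ then $h\leq f^k$ for large $k$, and hence $h\leK f$.
If $g\leK f$ then $f\eqK\max\{f,g\}$, so a property of degrees holds on a cone in our sense exactly when it holds for all degrees above some fixed one.

\begin{example}\label{exBases}
Let $\mathcal E$ be the base generated by $f\mapsto f^2$.
On honest functions, $\leq_{\mathcal E}$ is the relation `elementary in', by Kristiansen's growth theorem (see~\cite{Shafer}).
Let $\mathcal P$ be obtained by adding the generator $H_\om$, where $\|n\|=n$.
Then $H_\om[f](x)=f^{x+1}(x)$, and $\mathcal P$ measures growth up to primitive recursion.

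Let $T$ be a theory of second-order arithmetic extending ${\sf RCA}_0$.
We let $\K_T$ consist of the computable local operators $K$ that have a program for which $T$ proves: for every $f\in\G$, the function $K(f)$ is total, lies in $\G$, and satisfies $f\leq K(f)$.
This is a base.
\end{example}

\begin{definition}
An operator $\Phi$ is {\em invariant} if $f\eqK h$ implies $\Phi(f)\eqK\Phi(h)$.
It is {\em constant on a cone} if there is $c\in\G$ such that $\Phi(f)\eqK c$ on a cone, and {\em increasing} if $f\leK\Phi(f)$ on a cone.
{\em Martin's conjecture for $\K$} consists of the following statements.
\begin{enumerate}[label=(\Roman*)]
\item Every invariant Borel operator is constant on a cone or increasing.
\item The increasing invariant Borel operators are prewellordered by the relation `$\Phi(f)\leK\Psi(f)$ on a cone'.
\end{enumerate}
\end{definition}

As we will see, the conjecture depends on a single closure property.

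\begin{definition}
A base $\K$ is {\em iterable} if for all $K\in\K$ and $h\in\G$ there is $L\in\K$ such that $K^{(n)}(h)\leq^*L(h)$ for every $n$.
\end{definition}

Neither $\mathcal E$ nor $\mathcal P$ is iterable, as each is exhausted by the iterates of one operator.
A little more induction changes this.

\begin{proposition}\label{propTheoryIter}
If $T$ extends ${\sf RCA}_0$ and proves $\Sigma^0_2$ induction, then $\K_T$ is iterable.
\end{proposition}

\begin{proof}
Let $K\in\K_T$.
A program for $K^{(n)}$ is obtained primitive recursively from $n$.
The statement that it computes a member of $\G$ from the oracle $f$ is $\Pi^0_2$, and $T$ proves it by induction on $n$, using $\Delta^0_1$ comprehension at each step.
It follows that $K^{({\rm id})}\in\K_T$, and $K^{(n)}(h)\leq^*K^{({\rm id})}(h)$ for all $n$ and $h$.
\end{proof}

In the definition of iterability, both $L$ and the point from which it dominates may depend on $h$.
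Locality allows us to remove this dependence.

\begin{lemma}\label{lemUniform}
If $\K$ is iterable and $K\in\K$, then there are $L\in\K$ and an order function $u$ such that $K^{(u)}(h)\leq L(h)$ for all $h\in\G$.
\end{lemma}

\begin{proof}
It suffices to find $L$ and numbers $r_n$ such that $K^{(n)}(h)(x)\leq L(h)(x)$ for all $h$ and all $x\geq r_n$.
Indeed, we may then assume that $0=r_0<r_1<\ldots$ and let $u(x)=\max\{n:r_n\leq x\}$.

Suppose that this is impossible.
Then for each $L\in\K$ there is $n_L$ such that, for arbitrarily large $x$, some $h$ satisfies $K^{(n_L)}(h)(x)>L(h)(x)$.
List $\K$ as $L_0,L_1,\ldots$ with each member repeated infinitely often.
Recursively choose $h_i$ and $x_i$ satisfying this inequality for $L_i$, along with $y_i\geq x_i$ such that the inequality depends only on the values of $h_i$ on $[x_i,y_i]$.
This uses Lemma~\ref{lemLocal}(\ref{itFinite}), and we may arrange that $x_{i+1}>h_i(y_i)$.
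Then there is $h\in\G$ which agrees with $h_i$ on $[x_i,y_i]$ for every $i$.
For no $L$ do we have $K^{(n_L)}(h)\leq^*L(h)$, contrary to iterability.
\end{proof}

\section{Sparse sets}\label{secSets}

It will be convenient to represent degrees by infinite sets of numbers.
For infinite $M\subseteq\N$, let $\cube M$ be the space of infinite subsets of $M$, with the topology inherited from Cantor space.
The elements of an infinite set $A$ will always be denoted $a_0<a_1<\ldots$, and we write $A_n=\{a_n,a_{n+1},\ldots\}$.

Let $e_A(x)$ be the second element of $A$ above $x$, so that $e_A(x)=a_{n+1}$ when $a_{n-1}\leq x<a_n$.
The map $A\mapsto e_A\in\G$ is continuous, and $e_A$ agrees with $e_{A_n}$ on $[a_n,\infty)$.
Say that $B\subseteq A$ is a {\em halving} of $A$ if it contains at least one of any two consecutive elements of $A$.

\begin{lemma}\label{lemSets}\
\begin{enumerate}
\item\label{itHalving} If $B$ is a halving of $A$, then $e_A\leq e_B\leq e_A^2$.
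\item\label{itRepresent} If $e_M\leq f$ on $[x,\infty)$, then there is $A\in\cube M$ such that $x\leq a_0\leq f(x)$ and $f\leq e_A\leq f^4$ on $[a_0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, at least two of the four elements of $A$ following any number belong to $B$.
For the second, let $a_0$ be the least element of $M$ that is at least $x$, and let $a_{n+1}$ be the least element of $M$ that is at least $f(a_n)$.
Then $a_0\leq f(x)$ and $a_{n+1}\leq f^2(a_n)$.
If $a_n\leq y<a_{n+1}$, then $e_A(y)=a_{n+2}$ and
\[f(y)\leq f(a_{n+1})\leq a_{n+2}\leq f^4(a_n)\leq f^4(y).\qedhere\]
\end{proof}

Thus, for any base and any $M$, each $f$ in a suitable cone satisfies $f\leq^*e_A\eqK f$ for some $A\in\cube M$.
We may therefore shrink $M$ freely, and our tool for doing so is the following.

\begin{theorem}[\cite{NW}]\label{theoNW}
Every continuous map from $\cube M$ to a finite set is constant on $\cube{M'}$ for some $M'\in\cube M$.
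\end{theorem}

A property $P$ of infinite sets is {\em dense below $M$} if every infinite subset of $M$ has an infinite subset $M'$ such that $P$ holds throughout $\cube{M'}$.
Finite conjunctions of dense properties are dense.

\begin{lemma}\label{lemDiag}
If $P_0,P_1,\ldots$ are dense below $M$, then there is $M'\in\cube M$ such that $A_{n+1}$ has $P_j$ whenever $A\in\cube{M'}$ and $j\leq a_n$.
\end{lemma}

\begin{proof}
Let $M^0=M$ and $m_i=\min M^i$.
Choose an infinite $M^{i+1}\subseteq M^i\setminus\{m_i\}$ such that each $P_j$ with $j\leq m_i$ holds throughout $\cube{M^{i+1}}$.
Then let $M'=\{m_i:i<\om\}$.
\end{proof}

Next we show that a continuous function on $\cube M$ can be matched with a Hardy function after shrinking $M$.
This is a variant of the known comparison of fronts with canonical families, due to Pudl\'ak and R\"odl~\cite{PR} and to Gasparis~\cite{Gasparis}.
We include a proof of the form we need.

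\begin{proposition}\label{propRank}
Let $\psi\colon\cube M\to\N$ be continuous, with $\psi(A)>a_0$ for all $A$.
There are a normed ordinal $\al$ and $M'\in\cube M$ such that, for all $A\in\cube{M'}$,
\begin{enumerate}
\item\label{itUpper} $\psi(A)\leq H_\al[e_A](a_0)$, and
\item\label{itLower} $H_\al[e_A](x)<\psi(A_{n+1})$ whenever $x<a_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ be the set of finite $s\subseteq M$ such that $\psi$ is not constant on the sets which have $s$ as an initial segment.
Then $\varnothing\in S$, and by continuity $S$ is a well-founded tree under end-extension.
Let $\rho$ be its rank function, and fix a norm on $\Lambda=\rho(\varnothing)+1$.
Choose $b(j)$ so that for every $s\subseteq M\cap[0,j]$, it bounds $\|\rho(s)\|$ if $s\in S$, and bounds the value of $\psi$ determined by $s$ if $s\notin S$.

Take $M_1\in\cube M$ so sparse that every $A\in\cube{M_1}$ satisfies $a_0\geq\|\rho(\varnothing)\|$ and $a_{i+1}\geq b(a_i)$.
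Given such an $A$, let $s_i=\{a_0,\ldots,a_{i-1}\}$ and let $r$ be least with $s_r\notin S$.
For $i<r$ we have $\|\rho(s_i)\|\leq a_i\leq e_A^i(a_0)$, so $(\rho(s_i))_{i<r}$ is an $(e_A,a_0)$-descent in $\Lambda$.
Hence
\[\psi(A)\leq a_r\leq e_A^r(a_0)\leq H_\Lambda[e_A](a_0).\]

We may therefore let $\al\leq\Lambda$ be least such that item~\ref{itUpper} holds throughout $\cube{M_2}$ for some $M_2\in\cube M$.
Note that $\al>0$, since $\psi(A)>a_0$.
For $\be<\al$, the property $H_\be[e_A](a_0)<\psi(A)$ is clopen, so it is dense below $M_2$ by Theorem~\ref{theoNW} and the minimality of $\al$.
Let $P_j$ say that it holds for all $\be<\al$ with $\|\be\|\leq j$, and let $M'\in\cube{M_2}$ be given by Lemma~\ref{lemDiag}.

If $A\in\cube{M'}$ and $x<a_n$, then $e_A(x)\leq a_{n+1}$.
By \eqref{eqRec} there is $\be<\al$ with $\|\be\|\leq x$ such that
\[H_\al[e_A](x)\leq H_\be[e_A](a_{n+1})=H_\be[e_{A_{n+1}}](a_{n+1})<\psi(A_{n+1}).\qedhere\]
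\end{proof}

\section{The ordinal of a base}\label{secOrdinal}

From here until Section~\ref{secMartin}, we fix a base $\K$.
Our first application of Proposition~\ref{propRank} shows that, on a cone, $\leK$ is determined by an ordinal.

\begin{proposition}\label{propOrdinal}
There is a unique countable ordinal $\ga$, the {\em ordinal of $\K$,} with the following properties.
\begin{enumerate}
\item A normed ordinal $\de$ satisfies $H_\de[f]\leK f$ on a cone if and only if $\de<\ga$.
\item\label{itBound} For every $K\in\K$ there are a normed $\de$ with $2\leq\de<\ga$ and $g\in\G$ such that $K(f)\leq H_\de[f]$ whenever $g\leq f$.
\item $\ga$ is infinite and closed under addition and multiplication.
\end{enumerate}
In particular, for any norm on $\ga$ and all $f$ in a cone, $h\leK f$ holds if and only if $h\leq^*H_\de[f]$ for some $\de<\ga$.
\end{proposition}

\begin{proof}
Call a normed ordinal $\de$ {\em small} if $H_\de[f]\leK f$ on a cone.
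Numerals are small, and by Lemma~\ref{lemArith} so are sums and products of small ordinals.
If $\de$ is small then so is $\de+1$, and hence so is every ordinal up to $\de$ with any norm, by Lemma~\ref{lemCompare}.

Given $K\in\K$, apply Proposition~\ref{propRank} to $\psi(A)=K(e_A)(a_0)$ on $\cube\N$, obtaining $\al$ and $M'$.
By its second item and locality, $H_\al[e_A]\leq K(e_A)\circ e_A\leK e_A$ for all $A\in\cube{M'}$.
For $f$ in a cone we can choose such an $A$ with $f\leq^*e_A\eqK f$, and then $H_\al[f]\leq^*H_\al[e_A]\leK f$.
Thus $\al$ is small, and so is $\de_K=4\al+1$.
If $e_{M'}\leq f$ and $x\in \N$, choose $A\in\cube{M'}$ as in Lemma~\ref{lemSets}(\ref{itRepresent}).
Then
\[K(f)(x)\leq K(e_A)(a_0)\leq H_\al[e_A](a_0)\leq H_\al[f^4](f(x))=H_{\de_K}[f](x).\]
By locality, it follows that $K(f)\leq^*H_{\de_K}[f]$ whenever $e_{M'}\leq^*f$.

If $\de$ exceeds every $\de_K$, then on a cone we have $K(f)<^*H_\de[f]$ for all $K\in\K$, so $\de$ is not small.
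Hence the small ordinals together with $0$ form a countable ordinal $\ga$, which has the three properties.
The last claim follows from Lemma~\ref{lemCompare}.
\end{proof}

For example, Lemmas~\ref{lemArith} and~\ref{lemCompare} show that $\mathcal E$ has ordinal $\om$ and $\mathcal P$ has ordinal $\om^\om$.
Note that $\de\ga=\ga$ whenever $0<\de<\ga$.
We can now describe the degrees of the Hardy operators.

\begin{lemma}\label{lemLevels}
Let $\al$ be a normed ordinal with $\ga^\xi\leq\al<\ga^{\xi+1}$, and let $\xi<\zeta<\om_1$.
For any norms on $\ga^\xi$ and $\ga^\zeta$, the following hold for all $f$ in a cone.
\begin{enumerate}
\item $H_\al[f]\eqK H_{\ga^\xi}[f]\ltK H_{\ga^\zeta}[f]$.
\item\label{itPreserve} If $h\leK f$, then $H_\al[h]\leK H_\al[f]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemmas~\ref{lemArith} and~\ref{lemCompare} throughout.
Choose $\eta<\ga$ with $\al<\ga^\xi\eta$.
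On a cone,
\[H_\al[f]\leq^*H_\eta\big[H_{\ga^\xi}[f]\big]\leK H_{\ga^\xi}[f]\leq^*H_{\al+1}[f]\leq H_\al[f]^2.\]
Moreover, every function that is $\leK H_{\ga^\xi}[f]$ is eventually bounded by $H_{\ga^\xi\de}[f]$ for some $\de<\ga$, and $H_{\ga^\xi\de}[f]<^*H_{\ga^\zeta}[f]$.
This proves the first item.

If $h\leK f$, then $h\leq^*H_\de[f]$ for some $0<\de<\ga$, so $H_\al[h]\leq^*H_{\de\al}[f]$.
Now $\de\ga^\xi$ equals $\ga^\xi$ if $\xi>0$ and $\de$ if $\xi=0$, so that $\al\leq\de\al\leq\de\ga^\xi\eta<\ga^{\xi+1}$.
By the first item, $H_{\de\al}[f]\eqK H_\al[f]$.
Only countably many $\de$ are involved, so one cone serves for all $h$.
\end{proof}

Fix a norm on $\ga$.
Fix also $g_0\in\G$ so large that every $f$ with $g_0\leq^*f$ satisfies the last claim of Proposition~\ref{propOrdinal}, as well as $H_{\de\ga}[f]\leq^*H_{\ga+1}[f]$ for all $0<\de<\ga$.

\begin{definition}
We write $\bar f=\max\{f,g_0\}$, and define the {\em jump} of $f$ to be $J(f)=H_\ga[\bar f]$.
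\end{definition}

By Lemma~\ref{lemLevels}, other choices of the norm and of $g_0$ give the same degree on a cone.
If $h\leK f$, then $\bar h\leq^*H_\de[\bar f]$ for some $0<\de<\ga$, and therefore
\begin{equation}\label{eqJump}
J(h)\leq^*H_{\de\ga}[\bar f]\leq^*H_{\ga+1}[\bar f]\leq J(f)^2.
\end{equation}
In particular, $J$ is invariant.

\section{Invariant operators}\label{secInvariant}

Throughout this section, $\Phi$ is an invariant Borel operator.
We begin by replacing it with a continuous map.
The argument combines the game behind Martin's cone theorem with the familiar device of unfolding (see~\cite{Kechris}), and it is the only place where we use that $\Phi$ is Borel.

\begin{lemma}\label{lemLift}
There are an infinite set $M$ and a continuous map $A\mapsto h_A$ from $\cube M$ to $\G$ such that $h_A\eqK\Phi(e_A)$ for all $A\in\cube M$.
\end{lemma}

\begin{proof}
Consider the following game.
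In round $i$, Player~I plays a number $t_i$ and a bit, and Player~II answers with a number $a_i$, subject to the rule $t_0<a_0<t_1<a_1<\ldots$.
Player~I wins if the bits form a sequence $0^{h(0)}10^{h(1)}1\ldots$ such that $h\in\G$ and $h\eqK\Phi(e_A)$.
This game is Borel, hence determined~\cite{Martin}.

Fix any strategy for~II.
Let $t_0=0$, and let $t_{i+1}$ exceed each of the finitely many answers that the strategy can give in round $i$ when~I has played $t_0,\ldots,t_i$ along with arbitrary bits.
Let $B=\{t_i:i<\om\}$.
Whichever bits~I plays with these numbers, both $B$ and the resulting set $A$ are halvings of $A\cup B$, so $e_A\eqK e_B$.
By invariance, I wins by playing the bits which code $\Phi(e_B)$.

Thus~I has a winning strategy.
Choose $M$ so that each of its elements exceeds every number the strategy plays in a position where~II has only used smaller elements of $M$.
Then every $A\in\cube M$ is a legal sequence of moves for~II.
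Let $h_A$ be the function coded by the resulting bits.
Each value of $h_A$ is determined after finitely many rounds, so $A\mapsto h_A$ is continuous.
\end{proof}

Invariance tells us that $h_A$ and $h_{A_1}$ are equivalent, but the witnessing operator may depend on $A$.
The next step is to find a single one.

\begin{lemma}\label{lemLipschitz}
In Lemma~\ref{lemLift}, we may moreover arrange that there is $K\in\K$ such that, for all $A\in\cube M$ and all $n$,
\begin{equation}\label{eqLip}
h_A\leq K^{(n)}(h_{A_n})\quad\text{and}\quad h_{A_n}\leq K^{(n)}(h_A).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the set of pairs $(A,B)$ such that $A\in\cube M$ and $B$ is a halving of $A$.
It is closed in $\cube M\times\cube M$, and so is a non-empty Polish space.
For $L\in\K$, let
\[Z_L=\big\{(A,B)\in Z: h_A\leq L(h_B)\text{ and }h_B\leq L(h_A)\big\}.\]
These sets are closed by continuity, and they cover $Z$ by invariance and Lemma~\ref{lemSets}(\ref{itHalving}).
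By the Baire category theorem, there are $L$, a pair $(A^0,B^0)\in Z$ and a number $p$ such that $Z_L$ contains every pair in $Z$ which agrees with $(A^0,B^0)$ on $[0,p]$.
Increasing $p$, we may assume that $p\in B^0$.
Let $s=A^0\cap[0,p]$ and $t=B^0\cap[0,p]$.

Let $A$ be an infinite subset of $M\setminus[0,p]$.
Since $p\in t$, both $t\cup A$ and $t\cup A_1$ are halvings of $s\cup A$, and the two resulting pairs belong to $Z_L$.
Hence
\[h_{t\cup A}\leq L(h_{s\cup A})\leq LL(h_{t\cup A_1})\quad\text{and}\quad h_{t\cup A_1}\leq L(h_{s\cup A})\leq LL(h_{t\cup A}).\]
Moreover, $e_{t\cup A}$ eventually agrees with $e_A$, so $h_{t\cup A}\eqK\Phi(e_A)$.
Replace $M$ by $M\setminus[0,p]$ and $h_A$ by $h_{t\cup A}$, and let $K=LL$.
This gives \eqref{eqLip} for $n=1$, and the general case follows by induction.
\end{proof}

The number of elements of $A$ below $x$ tends to infinity as slowly as we like when $A$ is sparse.
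Thus \eqref{eqLip} allows us to forget these elements, at the price of an arbitrarily slow diagonal of $K$.
The following proposition is the core of our argument.

\begin{proposition}\label{propKey}
Let $M$, $h_A$ and $K$ be as in Lemma~\ref{lemLipschitz}, and let $u$ be any order function.
There is $M'\in\cube M$ for which one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item\label{itConst} There is $c\in\G$ such that $h_A\leq^*K^{(u)}(c)$ and $c\leq^*K^{(u)}(h_A)$ for all $A\in\cube{M'}$.
\item\label{itHardy} There is a normed ordinal $\al$ such that $h_A\leK H_\al[e_A]\leK K^{(u)}(h_A)$ for all $A\in\cube{M'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v=\lfloor u/2\rfloor$.
Shrinking $M$, we may assume that $v(a_i)\geq i+3$ for all $A\in\cube M$ and all $i$.
Whenever we consider a set $A$ and a number $x\geq a_0$ below, $n$ denotes the index with $a_{n-1}\leq x<a_n$.
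Then $v(x)\geq n+2$, so for all $j\leq n+2$ and $z\geq x$, \eqref{eqLip} yields
\begin{equation}\label{eqForget}
h_A(z)\leq K^{(v)}(h_{A_j})(z)\quad\text{and}\quad h_{A_j}(z)\leq K^{(v)}(h_A)(z).
\end{equation}
Say that an infinite set $M_1$ {\em decides} $y$ if $A\mapsto h_A(y)$ is constant on $\cube{M_1}$.
We consider two cases.

\begin{Cases}
\item (For every $y$, each infinite subset of $M$ has an infinite subset which decides $y$).
Choose a decreasing sequence of infinite subsets of $M$ which decide $0,1,2,\ldots$, with respective values $c(0),c(1),c(2),\ldots$.
Let $M_1\in\cube M$ be contained in each of them up to a finite set.
Then $h_A$ converges to $c$ as $a_0\to\infty$ within $\cube{M_1}$, and in particular $c\in\G$.

Let $P_x$ be the property that $h_A(x)=c(x)$ and $K^{(v)}(h_A)(x)=K^{(v)}(c)(x)$.
By continuity of $K^{(v)}$, it holds for all $A\in\cube{M_1}$ with $a_0$ large enough, so it is dense below $M_1$.
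Let $M'\in\cube{M_1}$ be given by Lemma~\ref{lemDiag}.
If $A\in\cube{M'}$ and $x\geq a_0$, then $A_{n+1}$ has $P_x$, and \eqref{eqForget} gives
\begin{align*}
h_A(x)&\leq K^{(v)}(h_{A_{n+1}})(x)=K^{(v)}(c)(x),\\
c(x)&=h_{A_{n+1}}(x)\leq K^{(v)}(h_A)(x).
\end{align*}
Since $v\leq u$, we obtain~\ref{itConst}.

\item (There are $y$ and $M_1\in\cube M$ such that no infinite subset of $M_1$ decides $y$).
For each $j$, apply Theorem~\ref{theoNW} to $A\mapsto\min\{h_A(y),j+1\}$.
By the case assumption, the property $h_A(y)>j$ is dense below $M_1$.
Lemma~\ref{lemDiag} then gives $M_2\in\cube{M_1}$ such that $h_{A_{i+1}}(y)>a_i$ for all $A\in\cube{M_2}$ and all $i$.
For such an $A$ and $x\geq\max\{y,a_0\}$, we have by \eqref{eqForget} that
\[e_A(x)=a_{n+1}<h_{A_{n+2}}(y)\leq h_{A_{n+2}}(x)\leq K^{(v)}(h_A)(x).\]
Thus $e_A\leq^*K^{(u)}(h_A)$.

Now apply Proposition~\ref{propRank} on $\cube{M_2}$ to
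\[\psi(A)=K^{(v)}(h_A)(a_0),\]
obtaining $\al$ and $M'$.
Let $A\in\cube{M'}$ and $x\geq a_0$.
By \eqref{eqForget} and the first item of that proposition, applied to $A_n$,
\[h_A(x)\leq h_A(a_n)\leq\psi(A_n)\leq H_\al[e_A](a_n)\leq H_\al[e_A](e_A(x)).\]
Hence $h_A\leq^*H_\al[e_A]^2$.
For the other inequality, let $z=e_A(x)=a_{n+1}$, and note that $v(z)+n+1\leq2v(z)\leq u(z)$.
By the second item and \eqref{eqLip},
\begin{align*}
H_\al[e_A](x)<\psi(A_{n+1})&=K^{(v(z))}(h_{A_{n+1}})(z)\\
&\leq K^{(v(z)+n+1)}(h_A)(z)\leq K^{(u)}(h_A)(z).
\end{align*}
Therefore $H_\al[e_A]\leq^*K^{(u)}(h_A)\circ e_A\leq^*K^{(u)}(h_A)^2$, and we obtain~\ref{itHardy}.\qedhere
\end{Cases}
\end{proof}

\section{Slow operators}\label{secSlow}

In this section we show that the error $K^{(u)}$ in Proposition~\ref{propKey} can really occur.
As in~\cite{FRW}, we slow down a diagonal by using the inverse of a fast function.
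Here the fast function depends on the argument, and we must check that the outcome is invariant.

Let $m_f(x)$ be the largest $m$ such that $J(f)^m(0)\leq x$, and define
\[n_f(x)=\big\lfloor\log_2(m_f(x)+1)\big\rfloor.\]
Then $n_f$ is an order function onto $\N$ which depends continuously on $f$.
Since $m_f(x)\leq x$ and $m_f(J(f)(x))\leq m_f(x)+2$, we have
\begin{equation}\label{eqCounter}
n_f(x)\leq\log_2(x+1)\quad\text{and}\quad n_f\big(J(f)(x)\big)\leq n_f(x)+2.
\end{equation}

\begin{lemma}\label{lemCounter}\
\begin{enumerate}
\item If $f\eqK h$, then $|n_f-n_h|$ is bounded.
\item If $w$ is an order function, then $n_f\leq^*w$ on a cone.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f\eqK h$, then by \eqref{eqJump} there is $k$ with $J(f)\leq J(h)^k$.
For $m=m_f(x)+1$ we get $x<J(f)^m(0)\leq J(h)^{km}(0)$, so that $m_h(x)+1\leq k(m_f(x)+1)$.
The first item follows by symmetry, after taking logarithms.

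For the second, choose $g\in\G$ with $w(g(y))>y$ for all $y$.
If $g\leq^*f$, $x$ is large and $m=m_f(x)$, then $x\geq J(f)(m-1)\geq g(m-1)$.
Hence $w(x)\geq m\geq n_f(x)$.
\end{proof}

\begin{proposition}\label{propFailOne}
If $\K$ is not iterable, then there is a continuous invariant operator which is neither constant on a cone nor increasing.
\end{proposition}

\begin{proof}
Let $K$ and $h$ witness that $\K$ is not iterable, and define $\Phi(f)=K^{(n_f)}(h)$.
This operator is invariant by Lemmas~\ref{lemCounter} and~\ref{lemLocal}(\ref{itShift}).
It is bounded by the fixed function $K^{({\rm id})}(h)$, so it is not increasing.

Suppose that $\Phi(f)\eqK c$ on a cone.
As $K^{(n)}(h)\leq^*\Phi(f)$ for all $n$, our choice of $K$ and $h$ implies that $c\not\leK h$.
List $\K$ as $L_0,L_1,\ldots$.
For each $i$ there are arbitrarily large $x_i$ such that
\[L_i\big(K^{(i)}(h)\big)(x_i)<c(x_i).\]
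By Lemma~\ref{lemLocal}(\ref{itFinite}), we may choose $x_0<x_1<\ldots$ so that the left-hand side depends only on the values of $K^{(i)}(h)$ on $[x_i,x_{i+1})$.
Let $w$ be the order function which equals $i$ on $[x_i,x_{i+1})$ and $0$ below $x_0$.
Then $L_i(K^{(w)}(h))(x_i)<c(x_i)$ for all $i$, so $c\not\leK K^{(w)}(h)$.
But Lemma~\ref{lemCounter} gives $\Phi(f)\leq^*K^{(w)}(h)$ on a cone, a contradiction.
\end{proof}

To produce increasing counterexamples, we need a sharper form of locality for Hardy operators.

\begin{lemma}\label{lemWindow}
If $f\leq h$ on $\big[x,H_\al[h](x)\big]$, then $H_\al[f](x)\leq H_\al[h](x)$.
\end{lemma}

\begin{proof}
We use induction on $\al$, the case $\al=0$ being trivial.
By \eqref{eqRec}, there is $\be<\al$ with $\|\be\|\leq x$ and $H_\al[f](x)=H_\be[f](f(x))\leq H_\be[f](h(x))$.
Since $H_\be[h](h(x))\leq H_\al[h](x)$, the induction hypothesis applies at $h(x)$ and gives $H_\be[f](h(x))\leq H_\be[h](h(x))$.
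\end{proof}

Let $\mathcal U$ be the set of order functions $u$ such that $u(0)=0$ and $u(n+1)\leq u(n)+1$ for all $n$.

\begin{proposition}\label{propFailTwo}
Suppose that $\ga=\de^\om$ for some $\de<\ga$.
There are continuous invariant operators $(\Phi_u)_{u\in\mathcal U}$ such that, for all $f$ in a cone and all $u,v\in\mathcal U$,
\begin{enumerate}
\item $f\ltK\Phi_u(f)\leK J(f)$, and
\item $\Phi_u(f)\leK\Phi_v(f)$ if and only if $u-v$ is bounded above.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a norm on $\de$ and let $K=H_\de$, so that $K^{(m)}=H_{\de^m}$.
We may assume that $J$ is defined using the induced norm on $\de^\om$.
By Proposition~\ref{propOrdinal} and Lemma~\ref{lemCompare}, we may also take $g_0$ so large that, whenever $g_0\leq f$, the relation $h\leK f$ holds exactly when $h\leq^*K^{(m)}(f)$ for some $m$.
Note that $K(h)(x)\geq h^2(x)$ for $x\geq\|1\|$, so for such $x$ the value $K^{(m)}(h)(x)$ is strictly increasing in $m$.
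Define
\[\Phi_u(f)=K^{(u\circ n_f)}(\bar f).\]

If $f\eqK h$, then there is $m$ with $\bar f\leq^*K^{(m)}(\bar h)$ and $u\circ n_f\leq u\circ n_h+m$.
By locality and Lemma~\ref{lemLocal}(\ref{itShift}),
\[\Phi_u(f)\leq^*K^{(u\circ n_h+2m)}(\bar h)\leq K^{(2m)}(\Phi_u(h))\leK\Phi_u(h).\]
Thus $\Phi_u$ is invariant.
We have $K^{(m)}(\bar f)<^*\Phi_u(f)$ for every $m$, while $\Phi_u(f)\leq J(f)$ by Lemma~\ref{lemArith}(\ref{itOmega}).
This proves the first item.

If $u\leq v+m$, then $\Phi_u(f)\leq K^{(m)}(\Phi_v(f))$ by Lemma~\ref{lemLocal}(\ref{itShift}).
Conversely, suppose that $\Phi_u(f)\leq^*K^{(m)}(\Phi_v(f))$.
Let $x$ be large, $n=n_f(x)$ and $j=v(n)+2$.
By \eqref{eqCounter}, we have $\Phi_v(f)\leq K^{(j)}(\bar f)$ on $[x,J(f)(x)]$.
We also have $m+j\leq x$, so $K^{(m+j)}(\bar f)(x)\leq J(f)(x)$.
Lemma~\ref{lemWindow}, applied to $H_{\de^m}$, now yields
\[K^{(u(n))}(\bar f)(x)=\Phi_u(f)(x)\leq K^{(m)}(\Phi_v(f))(x)\leq K^{(m+j)}(\bar f)(x).\]
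Hence $u(n)\leq v(n)+m+2$.
As $n_f$ is onto, this holds for all large $n$.
\end{proof}

\section{Martin's conjecture}\label{secMartin}

We can now prove our main results.
Recall that $\K$ is an arbitrary base and that $\ga$ is its ordinal.

\begin{theorem}\label{theoMain}
The following are equivalent.
\begin{enumerate}
\item\label{itIter} $\K$ is iterable.
\item\label{itPartOne} Part {\rm I} of Martin's conjecture holds for $\K$.
\item\label{itClass} Every invariant Borel operator $\Phi$ is either constant on a cone, or satisfies $\Phi(f)\eqK H_{\ga^\xi}[f]$ on a cone for some $\xi<\om_1$.
\end{enumerate}
In this case $\xi$ is unique and Part {\rm II} holds as well.
The prewellordering has length $\om_1$, and the successor of $\Phi$ is $J\Phi$.
\end{theorem}

\begin{proof}
Clearly item~\ref{itClass} implies item~\ref{itPartOne}, which implies item~\ref{itIter} by Proposition~\ref{propFailOne}.

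Assume that $\K$ is iterable and let $\Phi$ be an invariant Borel operator.
Take $M$, $h_A$ and $K$ as in Lemma~\ref{lemLipschitz}.
By Lemma~\ref{lemUniform}, there is an order function $u$ such that $K^{(u)}(h)\leK h$ for all $h$.
Let $M'$ be given by Proposition~\ref{propKey} for this $u$.
For each $f$ in a cone there is $A\in\cube{M'}$ with $f\leq^*e_A\eqK f$, and so $\Phi(f)\eqK h_A$.
If~\ref{itConst} holds, then $h_A\eqK c$ and $\Phi$ is constant on a cone.
If~\ref{itHardy} holds, then $h_A\eqK H_\al[e_A]$.
Choose $\xi$ with $\ga^\xi\leq\al<\ga^{\xi+1}$.
If $f$ lies in the cone of Lemma~\ref{lemLevels} then so does $e_A$, and hence
\[\Phi(f)\eqK H_\al[e_A]\eqK H_\al[f]\eqK H_{\ga^\xi}[f].\]

By Lemma~\ref{lemLevels}, the operators $H_{\ga^\xi}$ are ordered on cones as their indices are, so $\xi$ is unique and Part~II holds.
Every $\xi$ occurs, since $f\mapsto H_{\ga^\xi}[\max\{f,g\}]$ is invariant for large $g$ by Lemma~\ref{lemLevels}(\ref{itPreserve}).
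Finally, $J$ is invariant and $J(H_{\ga^\xi}[f])\eqK H_{\ga^{\xi+1}}[f]$ on a cone by Lemma~\ref{lemArith}.
\end{proof}

Part~II only concerns what happens on a cone, and accordingly it depends only on $\ga$.
Even when it fails, it fails by at most one jump.

\begin{theorem}\label{theoPartTwo}\
\begin{enumerate}
\item For every increasing invariant Borel operator $\Phi$ there is $\xi<\om_1$ such that, on a cone,
\[\Phi(f)\leK H_{\ga^\xi}[f]\leK J(\Phi(f)).\]
\item If $\de^\om<\ga$ for all $\de<\ga$, then moreover $\Phi(f)\eqK H_{\ga^\xi}[f]$ on a cone, and Part {\rm II} holds for $\K$.
\item Otherwise, the increasing invariant Borel operators are neither linearly ordered nor well-founded.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{propKey} with $u={\rm id}$.
For $f$ in a cone, choose $A\in\cube{M'}$ as in the previous proof, so that $f\leK\Phi(f)\eqK h_A$.
Alternative~\ref{itConst} would give $f\leK K^{({\rm id})}(c)$ on a cone, which is impossible.
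So~\ref{itHardy} holds, and as before there is $\xi$ such that, on a cone,
\[\Phi(f)\leK H_{\ga^\xi}[f]\leK K^{({\rm id})}(h_A).\]
Let $\de$ and $g$ be given for $K$ by Proposition~\ref{propOrdinal}(\ref{itBound}), where we may enlarge $g$ as needed, and let $h=\max\{h_A,g\}$.
If $g\leq^*f$, then $h\eqK\Phi(f)$.
By induction, $K^{(n)}(h)\leq H_{\de^n}[h]$ for all $n$, and so Lemma~\ref{lemArith}(\ref{itOmega}) gives
\[K^{({\rm id})}(h_A)\leq H_{\de^\om}[h].\]
Since $\ga$ is closed under multiplication, $\de^\om\leq\ga$.
Thus, for large enough $g$, we have $H_{\de^\om}[h]\leq^*H_{\ga+1}[h]\leq J(h)^2$, which proves the first item.
If $\de^\om<\ga$, then for large enough $g$ we have $H_{\de^\om}[h]\leK h$.
Together with Lemma~\ref{lemLevels}, this proves the second.

In the remaining case, $\ga=\de^\om$ for some $\de<\ga$ and Proposition~\ref{propFailTwo} applies.
The functions $n\mapsto\lfloor n/2^k\rfloor$ give an infinite descending sequence of operators.
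Any two members of $\mathcal U$ whose difference is unbounded in both directions give incomparable operators.
\end{proof}

In particular, we can answer the analogue for growth of Sacks's question on whether Post's problem has a degree-invariant solution.

\begin{corollary}\label{corPost}
There is an invariant Borel operator $\Phi$ with $f\ltK\Phi(f)\ltK J(f)$ on a cone if and only if $\ga=\de^\om$ for some $\de<\ga$.
Both parts of Martin's conjecture fail for $\mathcal E$ and $\mathcal P$, and both hold for $\K_T$ whenever $T$ extends ${\sf RCA}_0$ and proves $\Sigma^0_2$ induction.
\end{corollary}

\begin{proof}
If $\ga=\de^\om$ with $\de<\ga$, take $\Phi_u$ with $u(n)=\lfloor n/2\rfloor$, which lies strictly below $\Phi_{\rm id}$.
Otherwise, every increasing invariant Borel operator is equivalent on a cone to some $H_{\ga^\xi}$, and none of these lies strictly between $H_1$ and $H_\ga$.
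The remaining claims follow from the two theorems and Proposition~\ref{propTheoryIter}.
\end{proof}

Martin's conjecture is usually stated for arbitrary functions under the axiom of determinacy.
Our proofs give this version too.

\begin{theorem}[${\sf ZF}+{\sf DC}+{\sf AD}$]\label{theoAD}
Theorems~\ref{theoMain} and~\ref{theoPartTwo} hold with arbitrary maps from degrees of growth to degrees of growth in place of invariant Borel operators.
\end{theorem}

\begin{proof}
The game in Lemma~\ref{lemLift} refers only to the degree of $\Phi(e_A)$, so it makes sense for any map on degrees, and it is determined by $\sf AD$.
From then on we only use the continuous map $A\mapsto h_A$ and the degree of $\Phi(f)$.
All other steps, including Theorem~\ref{theoNW} and the Baire category theorem, are available in ${\sf ZF}+{\sf DC}$.
\end{proof}

\section{Theories and fundamental sequences}\label{secTheories}

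It remains to identify the hierarchy that our theorems produce for a given theory.
If $T$ is a $\Pi^1_1$-sound extension of ${\sf ACA}_0$, its proof-theoretic ordinal $|T|$ is the supremum of the order types of the primitive recursive linear orders which $T$ proves to be well-orders.
This is a countable limit ordinal.
The following adapts the standard connection between provable functionals and provable well-orders.

\begin{proposition}\label{propTheoryOrd}
If $T$ is a $\Pi^1_1$-sound extension of ${\sf ACA}_0$, then the ordinal of $\K_T$ is $|T|$.
\end{proposition}

\begin{proof}
Let $\ga$ be the ordinal of $\K_T$.
Take a primitive recursive order of type $\de>0$ which $T$ proves to be a well-order.
Let each element be its own norm, except that the least one has norm $0$.
By K\"onig's lemma, $T$ proves that the tree of $(f,x)$-descents is always finite.
Hence $H_\de\in\K_T$ and $\de<\ga$, so that $|T|\leq\ga$.

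Now let $K\in\K_T$, and consider sequences $\langle x,v_0,\ldots,v_{j-1}\rangle$ in which the $v_i$ are non-decreasing and $v_i>i$.
Such a sequence is {\em secured} if the program for $K$, on input $x$ and with oracle values $v_i$, halts in fewer than $j$ steps and asks for no other values.
The unsecured sequences together with the empty one form a primitive recursive tree, which $T$ proves to be well-founded.
Its Kleene-Brouwer order therefore has some type $\de<|T|$.
Fix a norm on $\de$ and let $\rho(s)<\de$ be the position of $s$ in this order.
Only finitely many of our sequences have all entries at most $y$.
Choose $g\in\G$ so that $g(y)$ bounds $\|\rho(s)\|$ for the unsecured ones and the output for the secured ones.

Let $g\leq f$, let $s_j=\langle x,f(0),\ldots,f(j-1)\rangle$, and let $r$ be least with $s_r$ secured.
The entries of $s_j$ are at most $f^j(x)$, so $(\rho(s_j))_{j<r}$ is an $(f,f(x))$-descent in $\de$.
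Thus
\[K(f)(x)\leq g(f^r(x))\leq f^{r+1}(x)\leq H_\de[f](f(x))=H_{\de+1}[f](x).\]
By Lemma~\ref{lemCompare}, on a cone we have $K(f)<^*H_{|T|}[f]$ for all $K\in\K_T$, and hence $\ga\leq|T|$.
\end{proof}

Next we compare our operators with those given by fundamental sequences.
Let $\Lambda$ be a countable limit ordinal with a norm, and suppose that each limit $\lambda<\Lambda$ is assigned a strictly increasing sequence $\lambda\{n\}$ converging to it.
Following~\cite{BCW,FDW}, the system is {\em regular} if $\eta\leq\lambda\{\|\eta\|\}$ whenever $\eta<\lambda$.
Resetting $\|0\|$ to $0$ does not affect this condition.
Define
\begin{gather*}
H^{\rm fs}_0[f](x)=x,\qquad H^{\rm fs}_{\al+1}[f](x)=H^{\rm fs}_\al[f](f(x)),\\
H^{\rm fs}_\lambda[f](x)=H^{\rm fs}_{\lambda\{x\}}[f](x).
\end{gather*}
When $f$ is the successor function, these are the usual Hardy functions.
The next lemma is a relativized form of the comparison in~\cite{BCW}.

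\begin{lemma}\label{lemFS}
For a regular system and $0<\al<\Lambda$, we have on a cone that
\[H_\al[f]\leq H^{\rm fs}_{\al+1}[f]\quad\text{and}\quad H^{\rm fs}_\al[f]\leq^*H_{\al+1}[f].\]
\end{lemma}

\begin{proof}
For $y>0$, define $P_y(\be+1)=\be$ and $P_y\lambda=P_y(\lambda\{y\})$.
Then, for $y>0$, we have $H^{\rm fs}_\al[f](y)=f^r(y)$, where $\al_0=\al$, $\al_{i+1}=P_{f^i(y)}\al_i$, and $r$ is least with $\al_r=0$.

By regularity and induction on $\be$, if $\eta<\be$ and $\|\eta\|<y$ then $\eta\leq P_y\be$.
Let $(\be_i)_{i<s}$ be an $(f,x)$-descent in $\al$ and take $y=f(x)$.
Inductively we obtain $\al_i>\be_i$ and $\al_{i+1}\geq\be_i$ for all $i<s$.
Thus $r\geq s$, which gives the first inequality.

For the second, choose $g$ so that $\|P_y\be\|\leq g(y)$ whenever $y>0$, $\be>0$ and $\|\be\|\leq y$.
If $g\leq^*f$ and $y$ is large, then inductively $\|\al_i\|\leq f^i(y)$.
Hence $(\al_i)_{i\leq r}$ is an $(f,y)$-descent in $\al+1$.
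\end{proof}

Fern\'andez-Duque and Weiermann~\cite[Section 9]{FDW} prove that Buchholz's fundamental sequences for $\BH$ form a regular system with respect to the length of terms, both for the function $\vartheta$ and for its variant $\sigma$.
For $\Theta\in\{\vartheta,\sigma\}$, write $H^\Theta$ for the corresponding hierarchy $H^{\rm fs}$.

\begin{theorem}\label{theoTheories}
Let $T$ be a $\Pi^1_1$-sound extension of ${\sf ACA}_0$, let $\K=\K_T$, and let $\Theta\in\{\vartheta,\sigma\}$.
\begin{enumerate}
\item Every invariant Borel operator $\Phi$ is either constant on a cone, or satisfies $\Phi(f)\eqK H_\al[f]$ on a cone for a unique $\al$ of the form $|T|^\xi$.
If $\al<\BH$, then on a cone $H^\Theta_{\al+1}[f]$ lies, under $\leq^*$, between two members of the degree of $\Phi(f)$.
\item If $|T|=\BH$, then for all $f$ in a cone, $h\leK f$ holds if and only if $h\leq^*H^\Theta_\de[f]$ for some $\de<\BH$.
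\end{enumerate}
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{theoMain} and Propositions~\ref{propTheoryIter} and~\ref{propTheoryOrd}; here we use that ${\sf ACA}_0$ proves $\Sigma^0_2$ induction.
By Lemma~\ref{lemFS}, on a cone we have $H_\al[f]\leq H^\Theta_{\al+1}[f]\leq^*H_{\al+2}[f]$, and the two bounds are equivalent by Lemma~\ref{lemLevels}.
The second item follows from Proposition~\ref{propOrdinal} and Lemma~\ref{lemFS}.
\end{proof}

For example, over ${\sf ACA}_0$ the non-constant invariant operators are the $H_{\varepsilon_0^\xi}$.
The second item applies to ${\sf ACA}_0$ with the scheme of bar induction, whose ordinal is $\BH$ (see~\cite{MRW}).
Over this theory, the least operator strictly above the identity is $H_{\BH}$.

\section*{Concluding remarks}

We have characterized the bases for which each part of Martin's conjecture holds.
Over any theory containing $\Sigma^0_2$ induction, the Hardy hierarchy can thus be described without reference to notations: the degrees of its levels are exactly the non-constant, definable, invariant ways of transforming a rate of growth.
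Regular systems of fundamental sequences, such as those of~\cite{FDW}, provide explicit representatives for them.

Our results are statements about cones, and the proofs give no computable bound on the base of the cone.
They therefore do not classify operators which are invariant only on computable functions, and they make no claim about consistency strength or about the Turing degrees.
It would be interesting to know for which computable operators the cone can be chosen to have a computable base.
Another problem is to describe all invariant operators over $\mathcal E$ or $\mathcal P$, where Theorem~\ref{theoPartTwo} locates the increasing ones only up to a jump.

\end{document}
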